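\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amssymb,amsthm,amsmath,enumerate,hyperref}

\title[Pythagoras numbers under base change]{The Pythagoras number of a rational function field under base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\nat}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\lau}[1]{{#1}(\!(t)\!)}
\newcommand{\Pic}{\mathsf{Pic}}
\renewcommand{\deg}{\mathsf{deg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewenvironment{proof}{\par\noindent {\em Proof:}}{\hfill$\Box$\medskip}

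\begin{document}
\maketitle

\begin{abstract}
A subfield $K$ of $\rr$ is constructed for which $K(X)$ has Pythagoras number $3$, whereas $\lau K(X)$ has Pythagoras number $4$, as does $L(X)$ for every proper real finite extension $L/K$.
This disproves two conjectures of Becher, Grimm and Van Geel.
In each case, the least degree of a polynomial requiring four squares is determined.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E25, 12D15, 12J10, 14H05, 14H40

\medskip\noindent
{\sc Keywords:} sum of squares, Pythagoras number, ruled residue theorem, Gauss extension, hyperelliptic curve
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

This article is concerned with sums of squares in a rational function field in one variable, and with their dependence on the field of constants.
The \emph{Pythagoras number} $p(F)$ of a field $F$ is the least $m\in\nat\cup\{\infty\}$ such that every sum of squares in $F$ is a sum of $m$ squares.
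The field $F$ is \emph{real} if $-1$ is not a sum of squares in $F$, and \emph{nonreal} otherwise.

Let $K$ be a real field and $L/K$ a finite extension.
By a criterion going back to A.~Pfister, any power of $2$ that bounds $p(K(X))$ also bounds $p(L(X))$; see \cite[Theorem 3.5]{BVG09}.
It bounds $p(\lau K(X))$ as well, by \cite[Theorem 4.14]{BGVG14}.
Is the restriction to powers of $2$ necessary?
In 2014, K.J.~Becher, D.~Grimm and J.~Van Geel \cite[Conjectures 4.15 and 4.16]{BGVG14} conjectured that it is not, that is, that one always has
\[ p(L(X))\leq p(K(X))\qquad\text{and}\qquad p(\lau K(X))=p(K(X))\,.\]

The two statements are linked by J.~Ohm's Ruled Residue Theorem \cite{Ohm83}.
It says that, if an extension of the $t$-adic valuation to $\lau K(X)$ has a residue field transcendental over $K$, then this residue field is a rational function field over some finite extension $\ell$ of $K$.
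Accordingly, $p(\lau K(X))$ is the supremum of the numbers $p(\ell(X))$, by \cite[Corollary 6.9]{BGVG14}.
In \cite{BDGMZ}, this formula was extended to all non-trivial henselian valuations of residue characteristic different from $2$, and the first conjecture was proved for the fields that carry such a valuation.
The version of \cite{BDGMZ} from September 2026 records both conjectures as open.
We will show that both are false, already for $p(K(X))=3$, the smallest value not covered by the results on powers of $2$.

Our treatment of $\lau K(X)$ uses the method by which K.J.~Becher, P.~Gupta and S.C.~Mishra \cite{BGM23} found the non-ruled residue fields of an elliptic function field.
There, a valuation is compared with its restrictions to well-chosen rational subfields, by means of Ohm's theorem and the Fundamental Inequality.
The exceptional valuation is then obtained as a Gauss extension, in a variable that is centred at a multiple root of the reduction and rescaled \cite[Proposition 6.5]{BGM23}.
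In Section~\ref{S:val}, the comparison shows that passing to a residue field $\ell(Z)$ divides the degrees of polynomials by at least $[\ell:K]$.
Centring at a multiple root outside $K$ then produces polynomials for which this bound is attained.

The construction of $K$ needs further ingredients.
We adjoin generic representations by three squares for all positive definite polynomials, in a tower of function fields as used by A.S.~Merkurjev \cite{Mer91} and D.W.~Hoffmann \cite{Hof99}.
Such representations are governed by Jacobians of hyperelliptic curves, a connection known from \cite{CEP71} and \cite{HM01}.
A polynomial defined only over a larger field $L$ comes with several conjugate Jacobians.
The point is that no single hyperelliptic curve maps to all of them, so that the tower has no effect on this polynomial.
The geometric statement needed here is a variant of G.P.~Pirola's theorem \cite{Pir89} that a very general abelian variety of dimension at least $3$ contains no hyperelliptic curve.
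Our proof of it uses infinitesimal deformations of rank one, in the manner of \cite{NP18}.

The following is proved as Theorem~\ref{main}.

\begin{thm*}
There exists a countable subfield $K$ of $\rr$ with the following properties.
\begin{enumerate}[$(a)$]
\item $p(K(X))=3$.
\item $p(L(X))=4$ for every real finite extension $L/K$ with $L\neq K$.
The least degree of a sum of squares in $L[X]$ that is not a sum of three squares is $6$.
\item $p(\lau K(X))=4$.
The least degree of a sum of squares in $\lau K[X]$ that is not a sum of three squares is $12$.
\end{enumerate}
\end{thm*}

Our field $K$ has infinite transcendence degree over $\qq$.
We do not know whether the conjectures fail for some finitely generated field, nor whether they fail for some field with $p(K(X))\geq 5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Valuations on rational function fields}\label{S:val}
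%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All fields in this article have characteristic $0$.
The \emph{level} $s(F)$ of a nonreal field $F$ is the least number of squares in $F$ with sum $-1$.
We begin with two classical results on sums of squares.

\begin{thm}[Cassels]\label{Cassels}
Let $K$ be a field. A polynomial in $K[X]$ that is a sum of $m$ squares in $K(X)$ is a sum of $m$ squares in $K[X]$.
\end{thm}
\begin{proof}
See \cite{Cas64}.
\end{proof}

If $K$ is real, then leading terms cannot cancel in a sum of squares in $K[X]$.
Hence the polynomials being squared have at most half the degree of the sum.

\begin{thm}[Pfister, Becher--Van Geel]\label{Pfister}
For a real field $K$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $p(K(X))\leq 4$.
\item $s(L)\leq 2$ for every nonreal finite extension $L/K$.
\item $p(L)\leq 3$ for every real finite extension $L/K$.
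\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorem 3.5]{BVG09}.
\end{proof}

\begin{cor}\label{upper}
Let $K$ be a real field with $p(K(X))\leq 4$.
Then $p(L(X))\leq 4$ for every real finite extension $L/K$, and $p(\lau K(X))\leq 4$.
\end{cor}
\begin{proof}
Condition $(ii)$ of Theorem~\ref{Pfister} passes from $K$ to $L$.
A nonreal finite extension of $\lau K$ is a complete discretely valued field whose residue field is a nonreal finite extension of $K$.
So $(ii)$ also passes to $\lau K$, by Hensel's Lemma.
\end{proof}

Given a valuation $w$ on a field $F$, we write $\mc O_w$ for its valuation ring, $Fw$ for its residue field, and $\ovl x$ for the residue of $x\in\mc O_w$.

\begin{lem}\label{realres}
Let $w$ be a valuation on $F$ such that $Fw$ is real.
Let $x_1,\dots,x_m\in F$ with $x_1\neq 0$ and $w(x_1)\leq w(x_i)$ for all $i$.
Then $x_1^{-2}(x_1^2+\dots+x_m^2)$ is a unit of $\mc O_w$.
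In particular, if a unit of $\mc O_w$ is a sum of $m$ squares in $F$, then its residue is a sum of $m$ squares in $Fw$.
\end{lem}
\begin{proof}
The residue of the given element is $1$ plus a sum of squares, and hence nonzero.
If $x_1^2+\dots+x_m^2$ is a unit, it follows that $w(x_1)=0$, whereby $x_1,\dots,x_m\in\mc O_w$.
\end{proof}

Let $v$ be a valuation on a field $E$ and let $w$ be an extension of $v$ to $E(X)$.
One calls $w$ \emph{residually transcendental} if $E(X)w/Ev$ is transcendental.
Suppose that $h\in\mc O_w$ and that $\ovl h$ is transcendental over $Ev$.
Then $w|_{E(h)}$ is the \emph{Gauss extension of $v$ with respect to $h$}.
It assigns to a polynomial in $h$ the least value of its coefficients, and its residue field is $Ev(\ovl h)$; see \cite[Corollary 2.2.2]{EP05}.
The Fundamental Inequality \cite[Theorem 3.3.4]{EP05} therefore yields that
\begin{equation}\label{fund}
[E(X)w:Ev(\ovl h)]\leq [E(X):E(h)]\,.\tag{$\ast$}
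\end{equation}

\begin{thm}[Ohm]\label{RRT}
If $w$ is a residually transcendental extension of $v$ to $E(X)$, then $E(X)w=\ell(Z)$ for a finite extension $\ell/Ev$ and an element $Z$ that is transcendental over $\ell$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.3]{Ohm83}.
\end{proof}

As in \cite[Sections 4 and 5]{BGM23}, we draw further information from applying \eqref{fund} to a suitable element $h$.

\begin{prop}\label{degree}
In the situation of Theorem~\ref{RRT}, assume that $Ev$ has characteristic $0$ and set $r=[\ell:Ev]$.
Let $g_1,\dots,g_m\in E[X]$ have degree at most $d$, with $g_1\neq 0$ and $w(g_1)\leq w(g_i)$ for all $i$.
Then there exist $q_1,\dots,q_m\in\ell[Z]$ of degree at most $d/r$ such that $q_1\neq 0$ and $\ovl{g_i/g_1}=q_i/q_1$ for all $i$.
\end{prop}
\begin{proof}
We write $\ovl{g_i/g_1}=q_i/q_1$ with $q_1,\dots,q_m\in\ell[Z]$ having no common factor.
Let $e$ be the largest of their degrees. We may assume that $e\geq 1$.

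Consider $q=\sum_i\lambda_iq_i$ with $\lambda_1,\dots,\lambda_m\in\zz$.
We can choose these integers so that $q$ has degree $e$ and is coprime to $q_1$, because this only requires avoiding finitely many hyperplanes.
Then $[\ell(Z):\ell(q/q_1)]=e$.
The element $h=g_1^{-1}\sum_i\lambda_ig_i$ lies in $\mc O_w$, and its residue $q/q_1$ is transcendental over $Ev$.
By \eqref{fund} we obtain that
\[ re=[\ell(Z):Ev(\ovl h)]\leq [E(X):E(h)]\leq d\,.\]
Hence $e\leq d/r$.
\end{proof}

For the rest of this section, let $K$ be a real field, $E=\lau K$, and $v$ the $t$-adic valuation on $E$.

\begin{thm}[Colliot-Th\'el\`ene--Parimala--Suresh]\label{CTPS}
A regular quadratic form of dimension at least $3$ over $E(X)$ is isotropic if it is isotropic over the completion of $E(X)$ at every valuation with value group $\zz$.
\end{thm}
\begin{proof}
See \cite[Theorem 3.1]{CTPS12}.
\end{proof}

\begin{prop}\label{lowdeg}
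Assume that $p(K(X))\leq 4$ and let $d\in\nat$.
Suppose that, for every real finite extension $\ell/K$, every sum of squares in $\ell[X]$ of degree at most $2d/[\ell:K]$ is a sum of three squares.
Then every sum of squares in $E[X]$ of degree at most $2d$ is a sum of three squares.
\end{prop}
\begin{proof}
Let $g=g_1^2+\dots+g_m^2\neq 0$, where $g_1,\dots,g_m\in E[X]$ have degree at most $d$.
Since $E(X)$ is real, it suffices by Theorem~\ref{Cassels} to show that the form $\varphi=\langle 1,1,1,-g\rangle$ is isotropic over $E(X)$.
In order to apply Theorem~\ref{CTPS}, we consider a valuation $w$ on $E(X)$ with value group $\zz$.
Let $\kappa$ be its residue field and $\widehat F$ the corresponding completion.

The group $1+tK[\![t]\!]$ is divisible, so $w$ vanishes on it, whereby $tK[\![t]\!]\subseteq\mc O_w$.
For $x\in K[\![t]\!]$ we thus have $w(tx^n)\geq 0$ for all $n\in\nat$, and hence $w(x)\geq 0$.
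So $w|_E$ is either trivial or equivalent to $v$.
By Theorem~\ref{RRT}, one of the following holds:
\begin{enumerate}[$(1)$]
\item $\kappa$ is algebraic over $E$ or over $K$.
\item Up to equivalence, $w$ is a residually transcendental extension of $v$, and $\kappa=\ell(Z)$ for a finite extension $\ell/K$.
\end{enumerate}
By Corollary~\ref{upper}, the conditions of Theorem~\ref{Pfister} hold for $E$ as well as for $K$.

Assume that $\kappa$ is nonreal.
Then it contains a nonreal finite extension of $E$ or of $K$, so $s(\kappa)\leq 2$.
Hence $s(\widehat F)\leq 2$, and $\varphi$ is isotropic over $\widehat F$.

Assume now that $\kappa$ is real.
We renumber so that $w(g_1)\leq w(g_i)$ for all $i$.
By Lemma~\ref{realres}, $u=g/g_1^2$ is a unit of $\mc O_w$ and $\ovl u$ is a sum of squares in $\kappa$.
In case $(1)$, it is a sum of three squares by Theorem~\ref{Pfister}~$(iii)$.
In case $(2)$, Proposition~\ref{degree} shows that $\ovl u=q_1^{-2}(q_1^2+\dots+q_m^2)$ for certain $q_i\in\ell[Z]$ of degree at most $d/[\ell:K]$.
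So $\ovl u$ is again a sum of three squares, by the hypothesis.
In both cases, Hensel's Lemma yields that $u$ is a sum of three squares in $\widehat F$, whereby $\varphi$ is isotropic over $\widehat F$.
\end{proof}

In the opposite direction, we centre a Gauss extension at a point that is not rational over $K$.

\begin{prop}\label{norm}
Let $L=K[\alpha]$ be a real extension of $K$ of degree $r$.
Let $f\in L[X]$ be a monic sum of squares of degree $2e$ that is not a sum of three squares.
Let $g\in E[X]$ be the norm of $f(t^{-1}(X-\alpha))$ in the extension $\lau L(X)/E(X)$.
Then $g$ is a sum of squares of degree $2er$ that is not a sum of three squares.
\end{prop}
\begin{proof}
The norm of a nonzero sum of squares is positive at every ordering of the base field.
So $g$ is a sum of squares, by Artin's theorem.

Let $\alpha=\alpha_1,\dots,\alpha_r$ be the conjugates of $\alpha$ over $K$, and let $f=f_1,\dots,f_r$ be the corresponding conjugates of $f$.
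Set $Z=t^{-1}(X-\alpha)$. Then
\[ t^{2e(r-1)}g=f(Z)\cdot\prod_{j=2}^r t^{2e}f_j\big(Z+t^{-1}(\alpha-\alpha_j)\big)\,.\]
This lies in $L[t][Z]$.
Since the $f_j$ are monic, it is congruent modulo $t$ to $c^{2e}f(Z)$, where $c=\prod_{j\geq 2}(\alpha-\alpha_j)\in L^\times$.

Let $w$ be the Gauss extension with respect to $Z$ of the $t$-adic valuation on $\lau L$.
Its residue field $L(\ovl Z)$ is real.
If $g$ were a sum of three squares in $E(X)$, then $f(\ovl Z)$ would be one in $L(\ovl Z)$, by Lemma~\ref{realres}.
In view of Theorem~\ref{Cassels}, this contradicts the hypothesis on $f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of three squares and hyperelliptic curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K$ be a field.
We denote by $S_n$ the space of polynomials over $K$ of degree at most $n$.
Its elements are viewed as binary forms of degree $n$, so their zeros are taken on $\mathbb P^1$.

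\begin{lem}\label{bezout}
Let $n\geq e\geq 0$ and let $p,q\in S_e$ be nonzero and without common zero. Then $pS_n+qS_n=S_{n+e}$.
\end{lem}
\begin{proof}
The kernel of the map $S_n\oplus S_n\to S_{n+e}$ given by $p$ and $q$ is isomorphic to $S_{n-e}$.
So the image has dimension $n+e+1$.
\end{proof}

Let $d\geq 1$ and let $g\in K[X]$ be separable of degree $2d$.
We associate to $g$ the smooth projective curve $C_g$ of genus $d-1$ given by
\[ Y^2=-g(X)\,,\]
and the affine $K$-scheme
\[ V_g=\{(g_1,g_2,g_3)\in S_d^3\mid g_1^2+g_2^2+g_3^2=g\}\,.\]
The following description of $V_g$ is a form of Jacobi's parametrisation of divisors on a hyperelliptic curve; compare \cite[Chapter IIIa]{Mum84}.

\begin{prop}\label{Vg}
The scheme $V_g$ is smooth and geometrically integral.
Over an algebraic closure of $K$, there is a dominant rational map $C_g^d\times\mathbb A^2\dashrightarrow V_g$.
\end{prop}
\begin{proof}
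We may assume that $K$ is algebraically closed.
After a linear change of coordinates, $V_g$ consists of the triples $(u,u',y)\in S_d^3$ with $y^2+g=uu'$.
Since $g$ has no multiple zero, $u$, $u'$ and $y$ have no common zero.
Hence the same holds for two suitable linear combinations of them, and Lemma~\ref{bezout} gives $uS_d+u'S_d+yS_d=S_{2d}$.
This says that the $2d+1$ defining equations have independent differentials.
So $V_g$ is smooth of pure dimension $d+2$.

We have $u\neq 0$ on $V_g$, because $-g$ is not a square.
Fix $u$.
A zero of $u$ at which $g$ vanishes is a zero of $y$, and hence a simple zero of $y^2+g$ and of $u$.
At any other zero of $u$, there are exactly two square roots of $-g$ to any given order.
So there are only finitely many possibilities for $y$ modulo $Ku$, and $u'$ is determined by $u$ and $y$.
Thus the fibres of the projection $V_g\to S_d$, $(u,u',y)\mapsto u$, have dimension at most $1$.
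It follows that the open subset $V_g^\circ$ where $u$ is a separable polynomial of degree $d$ has a complement of dimension at most $d+1$.
Therefore $V_g^\circ$ is dense in $V_g$.

Consider points $(x_1,y_1),\dots,(x_d,y_d)$ on the affine part of $C_g$ with distinct $x_j$, along with $a\in K^\times$ and $b\in K$.
Let $y_0\in S_{d-1}$ be such that $y_0(x_j)=y_j$ for all $j$, and set
\[ u=a\prod_{j=1}^d(X-x_j)\,,\qquad y=y_0+bu\,,\qquad u'=u^{-1}(y^2+g)\,.\]
This defines a morphism from a dense open subset of $C_g^d\times\mathbb A^2$ onto $V_g^\circ$.
In particular, $V_g$ is irreducible.
\end{proof}

We now turn to a separable polynomial $f$ of degree $6$ over a field $L$.
Let $J_f$ be the Jacobian of $C_f$, and let $P_f$ be the component of degree $3$ of the Picard scheme of $C_f$.
Then $P_f$ is a torsor under $J_f$, and $P_f(L)$ is the set of Galois invariant divisor classes of degree $3$ on $C_f$ over an algebraic closure of $L$.
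Let $H$ be the class of the fibres of $X\colon C_f\to\mathbb P^1$. This is the canonical class of $C_f$.

\begin{lem}\label{threesq}
Assume that $L$ is real and that $f$ is a sum of three squares in $L(X)$. Then $P_f(L)\neq\emptyset$.
\end{lem}
\begin{proof}
By Theorem~\ref{Cassels}, we have $f=f_1^2+f_2^2+f_3^2$ with $f_1,f_2,f_3\in S_3$.
These have no common zero, as $f$ has no multiple zero.
Hence $(Y:f_1:f_2:f_3)$ is a morphism from $C_f$ to the quadric
\[ T_0^2+T_1^2+T_2^2+T_3^2=0\,,\]
under which the hyperplane class pulls back to $3H$.
Since the discriminant of this quadric is a square, each of its two rulings has a Galois invariant class.
Their pullbacks $x_1$ and $x_2$ are Galois invariant and satisfy $x_1+x_2=3H$.
The reflection $T_0\mapsto -T_0$ exchanges the rulings and induces the involution $Y\mapsto -Y$ of $C_f$.
Therefore $x_1$ and $x_2$ have the same degree, which must be $3$.
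\end{proof}

\begin{prop}\label{generic}
Let $L_0$ be a real field and let $L=L_0(c_0,\dots,c_5)$, with $c_0,\dots,c_5$ algebraically independent over $L_0$.
Let $f=X^6+c_5X^5+\dots+c_0$.
Then $P_f(L)=\emptyset$.
\end{prop}
\begin{proof}
Solving for $c_0$, we see that $L[X,Y]/(Y^2+f)$ is a localisation of the polynomial ring $L_0[c_1,\dots,c_5,X,Y]$. Hence it is factorial.
The complement of its spectrum in $C_f$ is a single closed point, which has class $H$ and residue field $L[\sqrt{-1}]$.
Thus $\Pic(C_f)=\zz H$.

Suppose that $x\in P_f(L)$.
Over $L[\sqrt{-1}]$ the curve has a rational point, so $x$ is the class of a divisor defined over that field.
Adding the conjugate divisor, we obtain that $2x\in\Pic(C_f)$, whereby $2x=3H$.
Therefore $x-H$ is a Galois invariant theta characteristic.
The sixteen theta characteristics of $C_f$ correspond equivariantly to the unordered partitions of the six roots of $f$ into two sets of odd size; see \cite[Chapter IIIa, \S6]{Mum84}.
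The Galois group of $f$ is the full symmetric group, and it fixes no such partition. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Jacobians of independent sextics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $k$ be an algebraically closed field.
Two monic polynomials of degree $6$ over $k$ will be called \emph{independent} if their twelve non-leading coefficients are algebraically independent over $\qq$.
In this section, we show that their Jacobians cannot both be reached from one hyperelliptic curve.

We first recall the Kodaira--Spencer map.
For a smooth projective $k$-variety $W$, there is an exact sequence
\[ 0\to\Omega^1_{k/\qq}\otimes_k\mc O_W\to\Omega^1_{W/\qq}\to\Omega^1_{W/k}\to 0\,.\]
Its pushout along a derivation $\partial$ of $k$ is an extension of $\Omega^1_{W/k}$ by $\mc O_W$.
The class $\kappa_W(\partial)\in H^1(W,T_W)$ of this extension is $k$-linear in $\partial$, and it determines the connecting homomorphism
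\[ \theta_W(\partial)\colon H^0(W,\Omega^1_{W/k})\to H^1(W,\mc O_W)\,.\]
By construction, $\theta_W(\partial)$ commutes with pullback along $k$-morphisms, and it is zero when $W$ is defined over a subfield on which $\partial$ vanishes.
If $W$ is a curve, then Serre duality identifies $\kappa_W(\partial)$ with a linear form $\lambda$ on the space of quadratic differentials, and we have
\begin{equation}\label{serre}
\langle\theta_W(\partial)\omega,\omega'\rangle=\lambda(\omega\omega')\quad\text{for all }\omega,\omega'\in H^0(W,\Omega^1_{W/k})\,.\tag{$\ast\ast$}
\end{equation}

\begin{lem}\label{rankone}
Let $f,f'\in k[X]$ be independent, $A=J_f$ and $B=J_{f'}$.
For every nonzero $\omega\in H^0(A,\Omega^1_{A/k})$, there exists a derivation $\partial$ of $k$ such that $\theta_B(\partial)=0$ and the kernel of $\theta_A(\partial)$ is $k\omega$.
Furthermore, $A$ and $B$ are simple.
\end{lem}
\begin{proof}
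Let $k_0$ be the field generated by the coefficients of $f'$, and let $c_0,\dots,c_5$ be the non-leading coefficients of $f$.
The partial derivatives with respect to $c_0,\dots,c_5$ on $k_0(c_0,\dots,c_5)$ extend to derivations of $k$.
Let $D$ be the $k$-space spanned by six such extensions.
Then $\theta_B(\partial)=0$ for all $\partial\in D$.

Every curve of genus $2$ over $k$ is given by a monic separable sextic.
Hence, by generic smoothness, $\kappa_{C_f}$ maps $D$ onto $H^1(C_f,T_{C_f})$.
In genus $2$, the space of quadratic differentials is the symmetric square of $H^0(C_f,\Omega^1_{C_f/k})$.
So every symmetric bilinear form on the latter space arises from some $\partial\in D$ as in \eqref{serre}.
The embedding $C_f\to A$ induces isomorphisms on $H^0(\Omega^1)$ and on $H^1(\mc O)$.
Choosing a form with radical $k\omega$, we obtain the first claim.

It also follows that, for $\omega\neq0$, the elements $\theta_A(\partial)\omega$ with $\partial\in D$ fill the plane $H^1(A,\mc O_A)$.
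If $A$ had an elliptic quotient $A'$, and $\omega$ came from $A'$, then these elements would all lie in the image of the line $H^1(A',\mc O_{A'})$.
So $A$ is simple, and by symmetry so is $B$.
\end{proof}

\begin{thm}\label{nohyp}
Let $f,f'\in k[X]$ be independent, and let $C$ be a hyperelliptic curve over $k$ of genus $\gamma\geq 2$.
Then $C$ does not admit nonconstant morphisms to both $J_f$ and $J_{f'}$.
\end{thm}
\begin{proof}
Set $A=J_f$ and $B=J_{f'}$.
Suppose that $\phi\colon C\to A$ and $\psi\colon C\to B$ are nonconstant.
As $A$ is simple, $\phi$ induces a surjection from the Jacobian of $C$ onto $A$, and this has a section up to isogeny.
Hence $\phi^\ast$ is injective on $H^0(A,\Omega^1_{A/k})$ and on $H^1(A,\mc O_A)$.

Given an equation $y^2=h(x)$ for $C$, we identify $H^0(C,\Omega^1_{C/k})$ with $S_{\gamma-1}$ by means of $p\mapsto p(x)\,dx/y$.
Products of differentials then correspond to products of polynomials in $S_{2\gamma-2}$.
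Let $U\subseteq S_{\gamma-1}$ be the image of $\phi^\ast$, which has dimension $2$.
Let $q\in S_{\gamma-1}$ be a nonzero element in the image of $\psi^\ast$.

Let $b_0$ be the greatest common divisor of the binary forms in $U$.
The pencil $b_0^{-1}U$ has no base point, so we can choose a nonzero $p\in U$ such that $b_0^{-1}p$ and $q$ have no common zero.
The greatest common divisor $b$ of $p$ and $q$ then divides $b_0$.
Applying Lemma~\ref{bezout} to $b^{-1}p$ and $b^{-1}q$, we find that $pS_{\gamma-1}+qS_{\gamma-1}$ consists of all multiples of $b$ in $S_{2\gamma-2}$.
In particular,
\[ U\cdot S_{\gamma-1}\subseteq pS_{\gamma-1}+qS_{\gamma-1}\,.\]

Write $p=\phi^\ast\omega$ and choose $\partial$ for $\omega$ as in Lemma~\ref{rankone}.
Then $\theta_C(\partial)$ vanishes on $p$ and on $q$.
By \eqref{serre}, the corresponding linear form $\lambda$ vanishes on $pS_{\gamma-1}+qS_{\gamma-1}$, and hence on $U\cdot S_{\gamma-1}$.
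Again by \eqref{serre}, this means that $\theta_C(\partial)$ vanishes on $U$.
Thus $\phi^\ast\circ\theta_A(\partial)=\theta_C(\partial)\circ\phi^\ast=0$.
This is impossible, because $\theta_A(\partial)\neq 0$ and $\phi^\ast$ is injective on $H^1(A,\mc O_A)$.
\end{proof}

Let $K$ be a field with algebraic closure $k$.
We call a $K$-variety $V$ \emph{admissible} if it is geometrically integral and $V_k$ is dominated by a finite product of smooth projective curves, in which the factors of genus at least $2$ are all copies of one hyperelliptic curve.

Let $L/K$ be a finite extension.
A monic separable polynomial $f\in L[X]$ of degree $6$ will be called an \emph{obstruction for $L/K$} if $P_f(L)=\emptyset$ and there are $K$-embeddings $\sigma,\tau\colon L\to k$ such that $\sigma f$ and $\tau f$ are independent.

\begin{cor}\label{preserve}
Let $f$ be an obstruction for $L/K$ and let $V$ be an admissible $K$-variety.
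Then $f$ is an obstruction for $L(V)/K(V)$.
\end{cor}
\begin{proof}
Since $L(V)=L\otimes_KK(V)$, the embeddings $\sigma$ and $\tau$ extend to $K(V)$-embeddings of $L(V)$.
Suppose that $P_f(L(V))\neq\emptyset$, so that there is a rational map $\rho\colon V_L\dashrightarrow P_f$ over $L$.
The field $L$ is relatively algebraically closed in $L(V)$, and $P_f(L)=\emptyset$.
Hence the image of $\rho$ is not a closed point.

Extending scalars along $\sigma$ and along $\tau$, we therefore obtain nonconstant rational maps from $V_k$ to $J_{\sigma f}$ and to $J_{\tau f}$.
We compose them with the given dominant map from a product of curves.
Rational maps from smooth varieties to abelian varieties are morphisms, so each composite is nonconstant on some factor, for suitable values of the other coordinates.
This factor has genus at least $2$, because $J_{\sigma f}$ and $J_{\tau f}$ are simple, by Lemma~\ref{rankone}.
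So one and the same hyperelliptic curve has nonconstant morphisms to both Jacobians, in contradiction to Theorem~\ref{nohyp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the field of constants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, let $K$ be a countable subfield of $\rr$, and let $L$ denote a finite extension of $K$ inside $\rr$.
We call $g\in L[X]$ \emph{totally positive over $K$} if $\sigma g$ is strictly positive on $\rr$ for every $K$-embedding $\sigma\colon L\to\rr$.

Suppose that $K\subseteq K'\subseteq\rr$ and that $K$ is relatively algebraically closed in $K'$.
Then $LK'=L\otimes_KK'$.
So the $K'$-embeddings of $LK'$ into $\cc$ correspond bijectively to the $K$-embeddings of $L$, with real embeddings corresponding to real ones.
In particular, $g\in L[X]$ is totally positive over $K$ if and only if it is so over $K'$.
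We call $K'/K$ \emph{conservative} if, in addition, $K'$ is countable and, for every $L$, every obstruction for $L/K$ is an obstruction for $LK'/K'$.

Conservative extensions are closed under composition.
They are also closed under unions of increasing sequences, since a point of $P_f$ over such a union is defined at a finite stage.

\begin{lem}\label{embed}
Let $V$ be a smooth admissible $K$-variety with $V(\rr)\neq\emptyset$.
Then $K(V)$ has a $K$-embedding into $\rr$, and the image of any such embedding is a conservative extension of $K$.
\end{lem}
\begin{proof}
The set $V(\rr)$ is a manifold of the same dimension as $V$, in which the real points of any proper closed subvariety are nowhere dense.
There are only countably many such subvarieties defined over $K$.
By Baire's theorem, some real point lies on none of them, and this point defines an embedding of $K(V)$.
The second claim follows from Corollary~\ref{preserve}.
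\end{proof}

\begin{lem}\label{stepA}
Let $g\in L[X]$ be nonconstant, separable and totally positive over $K$.
Assume that $L=K$ or $\deg(g)\leq 4$.
Then there is a conservative extension $K'/K$ such that $g$ is a sum of three squares in $LK'[X]$.
\end{lem}
\begin{proof}
Note that $\deg(g)$ is even. Let $V$ be the Weil restriction of $V_g$ from $L$ to $K$.
Over an algebraic closure, $V$ is the product of the varieties $V_{\sigma g}$, where $\sigma$ runs over the $K$-embeddings of $L$.
If $L=K$, there is only one factor. If $\deg(g)\leq4$, all the curves $C_{\sigma g}$ have genus at most $1$.
In either case, $V$ is smooth and admissible, by Proposition~\ref{Vg}.

A positive polynomial over $\rr$ is a sum of two squares, so $V_{\sigma g}(\rr)\neq\emptyset$ for every real $\sigma$.
Hence $V(\rr)=V_g(L\otimes_K\rr)$ is nonempty.
Let $K'$ be the image of $K(V)$ given by Lemma~\ref{embed}.
Then $V_g(LK')=V(K')\neq\emptyset$.
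\end{proof}

\begin{lem}\label{stepB}
Assume that $L\neq K$.
Then there exist a conservative extension $K'/K$ and an obstruction for $LK'/K'$ that is totally positive over $K'$.
\end{lem}
\begin{proof}
Let $e_1=1,e_2,\dots,e_r$ be a $K$-basis of $L$.
We choose real numbers $s_{ji}$, for $0\leq j\leq5$ and $1\leq i\leq r$, that are algebraically independent over $K$.
Let $K'$ be the field they generate over $K$, and set
\[ c_j=\sum_{i=1}^rs_{ji}e_i\,,\qquad f=X^6+c_5X^5+\dots+c_0\,.\]
Taking $s_{01}$ close to $1$ and the other $s_{ji}$ close to $0$, we make all conjugates of $f$ close to $X^6+1$.
So we may assume that $f$ is totally positive over $K'$.
As affine space is admissible, $K'/K$ is conservative, by Lemma~\ref{embed}.

The matrix $(\sigma(e_i))_{\sigma,i}$ is invertible, where $\sigma$ runs over the $r$ embeddings of $LK'$ into $\cc$ over $K'$.
Hence the $6r$ numbers $\sigma(c_j)$ are algebraically independent.
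Since $r\geq 2$, the polynomial $f$ has two independent conjugates.
Finally, let $L_0$ be generated over $L$ by the $s_{ji}$ with $i\geq 2$.
Then $LK'=L_0(c_0,\dots,c_5)$, and Proposition~\ref{generic} shows that $P_f(LK')=\emptyset$.
\end{proof}

\begin{thm}\label{main}
There exists a countable subfield $K$ of $\rr$, in which $\qq$ is relatively algebraically closed, such that the following hold:
\begin{enumerate}[$(a)$]
\item $p(K(X))=3$.
\item Let $L/K$ be a real finite extension with $L\neq K$. Then $p(L(X))=4$.
Every sum of squares in $L[X]$ of degree at most $4$ is a sum of three squares, but some monic sum of squares of degree $6$ is not.
\item $p(\lau K(X))=4$.
Every sum of squares in $\lau K[X]$ of degree at most $10$ is a sum of three squares, but some sum of squares of degree $12$ is not.
\end{enumerate}
\end{thm}
\begin{proof}
Set $K_0=\qq$, and suppose that $K_n$ has been defined.
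Over $K_n$, there are only countably many pairs $(L,g)$ as in Lemma~\ref{stepA} and countably many fields $L$ as in Lemma~\ref{stepB}.
The hypotheses of these lemmas persist under a conservative extension of the base field, when $L$ is replaced by the compositum.
So we may apply the lemmas to all these data, one after the other.
Let $K_{n+1}$ be the union of the resulting sequence of fields, and set $K=\bigcup_nK_n$.
Then $K/K_n$ is conservative for every $n$.

Let $L/K$ be a finite extension inside $\rr$, and let $g\in L[X]$.
For some $n$, we have $L=L_nK$ and $g\in L_n[X]$ for a finite extension $L_n/K_n$, and then $[L_n:K_n]=[L:K]$.
The construction therefore yields the following:
\begin{enumerate}[$(1)$]
\item If $g$ is nonconstant, separable and totally positive over $K$, and if $L=K$ or $\deg(g)\leq 4$, then $g$ is a sum of three squares in $L[X]$.
\item If $L\neq K$, then there is an obstruction for $L/K$ that is totally positive over $K$.
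\end{enumerate}
Statement $(1)$ extends to totally positive constants $a$, by applying it to $X^2+a$ and substituting $X=0$.
In particular, every positive element of $K$ is a sum of squares, so $K$ has only one ordering.
Hence every ordering of a finite extension of $K$ is induced by a $K$-embedding into $\rr$.
We may thus view any real finite extension $L/K$ as a subfield of $\rr$.

A nonzero sum of squares in $L[X]$ has the form $h^2g$ with $g,h\in L[X]$ and $g$ separable or constant.
Under each real embedding, $g$ is nonnegative on $\rr$ and has no multiple root, so it is strictly positive.
By $(1)$, we obtain that $p(K(X))\leq 3$, and that every sum of squares in $L[X]$ of degree at most $4$ is a sum of three squares.

$(a)$ It remains to show that $p(K(X))\geq 3$.
If $X^2+2$ were a sum of two squares in $K[X]$, it would split over $K[\sqrt{-1}]$.
This is not the case, as $\qq$ is relatively algebraically closed in $K$.

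$(b)$ Let $f$ be given by $(2)$.
Over every real closure of $L$, the polynomial $f$ is a sum of two squares.
Hence it is positive at every ordering of $L(X)$, and so it is a sum of squares, by Artin's theorem.
Since $P_f(L)=\emptyset$, it is not a sum of three squares in $L(X)$, by Lemma~\ref{threesq}.
With Corollary~\ref{upper}, we conclude that $p(L(X))=4$.

$(c)$ We apply Proposition~\ref{lowdeg} with $d=5$.
Its hypothesis holds for $\ell=K$ by $(a)$.
For $\ell\neq K$ it concerns sums of squares of degree at most $5$, and hence at most $4$, so it holds by $(b)$.
This proves the claim for degrees up to $10$.
Now let $L=K[\sqrt2]$ and let $f$ be as in $(b)$.
Proposition~\ref{norm} provides a sum of squares of degree $12$ in $\lau K[X]$ that is not a sum of three squares.
Hence $p(\lau K(X))=4$, by Corollary~\ref{upper}.
\end{proof}

We finish by identifying the non-ruled residue field that is responsible for the polynomial of degree $12$.

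\begin{ex}
Let $K$ be as in Theorem~\ref{main}, $E=\lau K$ and $L=K[\sqrt2]$.
Let $f\in L[X]$ be the sextic from the proof of $(b)$, and let $f^\ast$ be its conjugate over $K$.
The polynomial in $(c)$ is
\[ g=f\big(t^{-1}(X-\sqrt2)\big)\cdot f^\ast\big(t^{-1}(X+\sqrt2)\big)\in E[X]\,.\]
Modulo $t$, the polynomial $t^{12}g$ is equal to the square $(X^2-2)^6$.
So the Gauss extension with respect to $X$ does not detect that $g$ requires four squares.

Let $w$ be the restriction to $E(X)$ of the Gauss extension on $\lau L(X)$ with respect to $Z=t^{-1}(X-\sqrt2)$.
The elements $X$ and $t^{-1}(X^2-2)$ have the residues $\sqrt2$ and $2\sqrt2\,\ovl Z$, whereby $E(X)w=L(\ovl Z)$.
The residue of $t^6g$ is $(2\sqrt2)^6f(\ovl Z)$.
Hence $w$ extends to $E(X)[\sqrt{-g}]$ with residue field
\[ L(\ovl Z)\Big[\sqrt{-f(\ovl Z)}\,\Big]\,.\]
This is the function field of the curve $C_f$ of genus $2$.
Its field of constants is $L$ rather than $K$, which is why the hypothesis $p(K(X))=3$ gives no control over it.
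\end{ex}

\end{document}
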